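\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\eps{\varepsilon}
\def\one{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\Err}{Err}

\title{A universal two-time-scale phenomenon for spanning forests\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A random evolution displays subaging when it looks stationary over time windows much shorter than its age, although the law that it seems to preserve changes with that age; see \cite{BC} for examples in random media. Bertoin \cite{Be} found this behavior in a uniform random tree whose edges are removed and put back at random. The underlying tree is frozen in his model, and he asked whether the phenomenon persists when coagulations create new edges.

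We show that subaging occurs for such a dynamics, with one and the same limit, on all high-dimensional transitive graphs. These include the tori of dimension at least five, hypercubes and transitive expanders. The method also gives the scaling limit of the bases-exchange walk on the spanning trees of these graphs, which is a reversible Markov process on continuum trees.

\subsection{Two time scales for a walk on spanning forests}

Let $G=(V,E)$ be a connected graph with $N$ vertices and let $T$ be a uniform spanning tree of $G$. Write $\pi_k$ for the law of the forest obtained by removing $k$ uniformly chosen edges from $T$. If $F$ is a spanning forest with $k+1$ trees and the edge $e$ joins two of them, put
$$\cR_F(e)=\P(e\in T\mid F\subset T).$$
These numbers add up to $k$. By Kirchhoff's formula, $\cR_F(e)$ is the effective resistance between the endpoints of $e$ once each tree of $F$ has been contracted.

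The \emph{forest chain} $(F_j)_{j\ge0}$ starts from $T$ and is driven by a fair coin. On heads, a uniform edge of the forest is deleted. On tails, an edge $e$ is added with probability $\cR_F(e)/k$. Nothing happens when the required move is impossible. The second move is the time reversal of the first: since $\pi_k(F)=\P(F\subset T)/\binom{N-1}{k}$, we have
\begin{equation}\label{balance}
\frac{\pi_k(F)}{N-1-k}=\pi_{k+1}(F-f)\,\frac{\cR_{F-f}(f)}{k+1},\qquad f\in F.
\end{equation}
So the number $K_j$ of missing edges is a reflected simple random walk, and given $K_j=k$ the forest $F_j$ has law $\pi_k$. It takes about $k^2$ steps to reach $k$ missing edges. One expects the trees to be rearranged in about $k$ further steps, during which $K_j$ hardly changes. These are the two time scales.

If heads and tails alternate, we obtain the \emph{bases-exchange walk} $(T_j)_{j\geq 0}$. In one step it deletes a uniform edge of the current spanning tree, and then adds an edge chosen uniformly among those of $G$ that join the two pieces. It is reversible for the uniform law, and we start it from $T$.

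\subsection{Fragmentation-coagulation in high dimensions}

Give each vertex mass $1/N$. On the complete graph, tails joins two trees of masses $a$ and $b$ with probability $(a+b)/k$, by an edge between two uniform vertices. This is the additive coalescence of Pitman's forests \cite{Pi}, whose continuum version is due to Aldous and Pitman \cite{AP}. The forest chain is then the unrooted form of the chain in Bertoin's question: the roots are redrawn uniformly before each step. On a torus there is no such formula. The probability of a merger depends on how the trees are interlaced, and the endpoints of the new edge are neighbors rather than independent vertices.

The static picture is well understood. Peres and Revelle \cite{PR} proved that distances in the uniform spanning tree of a high-dimensional graph converge to those of the Continuum Random Tree (CRT). Archer, Nachmias and Shalev \cite{ANS}, building on \cite{MNS}, obtained Gromov--Hausdorff--Prohorov (GHP) convergence. The closest dynamical result is the convergence of the Aldous--Broder chain on such graphs \cite{ABW} to the root growth with regrafting of \cite{EPW}. That chain is driven by a single random walk and is not reversible. Evans and Winter \cite{EW} built a reversible prune and regraft process on the CRT by Dirichlet forms, and diffusions on continuum trees are studied in \cite{LMW,FPRW,CM}. For the bases-exchange walk, mixing estimates are available \cite{FM,ALOV}, but we know of no earlier scaling limit.

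Our proof has two ingredients. First, the edges of $G$ are equidistributed with respect to $T$, and this makes the coagulation kernel asymptotically additive even given the whole microscopic forest. Second, the moves of small pieces can be ignored, although there are about $\sqrt N$ of them in the relevant time window. The reason is that a small error changes the behavior of a piece of mass $a$ at a rate of order $1/a$, while the resulting damage is only of order $a$. Suppressing the moves of small components is a familiar device; see for instance \cite{Ro} for dynamical percolation.

Section 2 contains the statements and their proofs. Section 3 has a comment and some open questions.

\section{Main results}

Let $G=G_n$ be connected vertex-transitive simple graphs with $N=N_n\to\infty$ vertices and degree $D=D_n$. Let $p_j$ be the transition probabilities of the lazy random walk, and $t_{\rm mix}$ the first $j$ with $\max_{x,y}|Np_j(x,y)-1|\le1/2$. We assume that for some fixed $\theta<\infty$ and $\alpha\in(0,1/2)$,
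\begin{equation}\tag{H}
\sum_{j\le\sqrt N}(j+1)p_j(x,x)\le\theta,\qquad t_{\rm mix}\le N^{1/2-\alpha}.
\end{equation}
This holds for $\mathbb Z_n^d$ with $d\ge5$, hypercubes, transitive expanders and complete graphs \cite{PR,MNS}. Write $\mu_n$ for the uniform law on $V$.

Let $\cT$ be the Brownian CRT \cite{Al}, normalized so that the distance between two random leaves has density $xe^{-x^2/2}$. Its mass measure $\mu$ has full support, and its length measure is denoted by $\lambda$. Cutting $\cT$ at the atoms of a Poisson measure with intensity $r\lambda$ gives the \emph{Aldous--Pitman forest} with parameter $r$, whose trees have masses adding up to one \cite{AP}. We use the following known consequences of (H), numbered as in the arXiv versions.

\begin{itemize}
\item[(A)] \cite[Theorem 1.5]{ANS}. There is $L=L_n$, with $L/\sqrt N$ bounded away from $0$ and $\infty$, such that $(T,d_T/L,\mu_n)$ converges in law to $\cT$ for the GHP topology.
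\item[(B)] \cite[Theorem 2.1 and Claim 1.4]{MNS}. Put $w=N^{1/2-\alpha/3}$. For each $\delta>0$ there is $c>0$ such that, for large $n$ and with probability at least $1-\delta$, the path of $T$ between two independent uniform vertices has the following property. A lazy walk started anywhere hits it within $w$ steps with probability at least $cw/\sqrt N$. In particular the hitting time is $O(\sqrt N)$ in probability.
\item[(C)] \cite[Claim 2.3]{MNS}. Two independent lazy walks $X,Y$ from the same vertex satisfy $X[0,w]\cap Y[1,w]=\emptyset$ with probability bounded away from $0$.
\end{itemize}

Our unit of time is
$$m=N/L,$$
which is of order $\sqrt N$. Discrete trees and forests are regarded as metric measure spaces, with measure $\mu_n$ and distances divided by $L$. For trees we use the GHP metric. In a forest, distinct trees are at distance $\infty$, and we replace the distance $d$ by $\rho(d)$, where $\rho(x)=1-e^{-x}$ for $x<\infty$ and $\rho(\infty)=2$. For forests we then use the Gromov--Prohorov (GP) metric \cite{GPW}. Both metrics are complete and separable. Because $\rho$ takes no value in $(1,2)$, the ranked sequence of the masses of the trees is a continuous function of the forest, with values in $\ell^1$.

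Whenever we speak of a cut or a merger, $a$ and $b$ are the masses of its two \emph{sides}, that is, of the two pieces created or the two trees joined. For $\eps>0$ put
$$\chi=\min\big\{1,\ \big((a\wedge b)/\eps-1\big)^+\big\},$$
so that $\chi=0$ if $a\wedge b\le\eps$ and $\chi=1$ if $a\wedge b\ge2\eps$. To \emph{glue} two continuum trees means to draw a point in each, independently and according to the normalized mass measures, and to identify the two points. We define two jump processes.

\begin{itemize}
\item The process $\cZ^\eps_r$ starts from the Aldous--Pitman forest with parameter $r$. It is cut at $x$ at rate $\frac12\chi\,\lambda(dx)$, and each pair of trees is glued at rate $\chi\,(a+b)/(2r)$.
\item The process $\cB^\eps$ starts from $\cT$. It is cut at $x$ at rate $\chi\,\lambda(dx)$, and the two pieces are glued at once.
\end{itemize}
We shall see that they do not explode. Convergence of processes always refers to the Skorokhod topology.

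\begin{theorem}\label{T1}
For each $r>0$, the process $\cZ_r^\eps$ converges in law as $\eps\to0$ to a stationary reversible Markov process $(\cZ_{r,s})_{s\ge 0}$, which we extend to $s\in\R$. Under {\rm (H)}, for every $t>0$,
$$\big(F_{\lfloor tm^2+sm\rfloor}\big)_{s\in\R}\ \Longrightarrow\ \big(\cZ_{R_t,s}\big)_{s\in\R},$$
where $R_t$ is independent of the processes $\cZ_r$ and distributed as $|\mathcal N(0,t)|$. In particular, the ranked masses of the trees converge as a process with values in $\ell^1$.
\end{theorem}

\begin{theorem}\label{T2}
The process $\cB^\eps$ converges in law as $\eps\to0$ to a reversible Markov process $\cB$ on compact measured real trees, whose stationary law is that of the CRT. Under {\rm (H)}, the bases-exchange walk satisfies
$$\big(T_{\lfloor sm\rfloor}\big)_{s\ge0}\ \Longrightarrow\ (\cB_s)_{s\ge0}$$
for the GHP metric.
\end{theorem}

The graph thus enters only through the number $L$. We first establish two static estimates. We then prove the convergence of chains in which small moves are suppressed, and finally compare these with the true chains.

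\subsection{Equidistribution of the edges}

Let $\nu_n$ be the law on $V^2$ of a uniform oriented edge of $G$. Thus $DN\nu_n(A\times B)$ is the number of edges between disjoint sets $A$ and $B$. For a measure $\mu$, write $\mu^\Delta$ for its image on the diagonal. The first lemma says that, seen from $T$, the endpoints of an edge are either indistinguishable or independent. Its proof uses local cut times, as in \cite{PR}.

\begin{lemma}\label{L1}
There are numbers $\gamma_n\le1$ with $\liminf\gamma_n>0$ such that the following holds for
$$\bar\nu_n=\gamma_n\,\mu_n\otimes\mu_n+(1-\gamma_n)\mu_n^\Delta.$$
Let $\xi_1,\dots,\xi_p$ be random vertices independent of $T$, two of which are independent and uniform. Let $(x,y)$ be independent of all these. Consider the law of the matrix of distances $d_T/L$ between $\xi_1,\dots,\xi_p,x,y$. The two laws obtained with $(x,y)\sim\nu_n$ and with $(x,y)\sim\bar\nu_n$ are at Prohorov distance $o(1)$.
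\end{lemma}

\begin{proof}
Put $u=\lceil N^{1/2-\alpha/2}\rceil$ and $v=\lceil N^{1/2-\alpha/4}\rceil$, so that $t_{\rm mix}\ll u\ll v\ll\sqrt N$. The subtree $A$ spanned by the $\xi_i$ has $O(\sqrt N)$ vertices in probability, by (A). Let $X,Y$ be lazy walks with $(X_0,Y_0)\sim\nu_n$, independent of $A$ and independent of each other given their starting points. By Wilson's algorithm \cite{LP}, the subtree spanned by $A,X_0,Y_0$ is obtained in two stages. We add the loop erasure of $X$ stopped on $A$, and then that of $Y$ stopped on the resulting tree. Define
$$I=\one\{Y[0,u]\cap\LE(X[0,v])=\emptyset\},\qquad \gamma_n=\P(I=1),\qquad X'_j=X_{2v+j},\qquad Y'_j=Y_{2v+j}.$$
Since $v\gg t_{\rm mix}$, up to an error $o(1)$ in total variation, $I$, $X'$ and $Y'$ are independent and $X',Y'$ are stationary walks. We compare the tree built from $X,Y$ with the tree built in the same way from $X',Y'$.

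Consider only times up to $M\sqrt N$. Call $c$ a cut time of $X$ if $X[0,c]\cap X[c+1,M\sqrt N]=\emptyset$. We claim that the following events have probability tending to one as $n\to\infty$ and then $M\to\infty$.
\begin{itemize}
\item[(a)] Both walks avoid $A$ up to time $3v$, and both hit $A$ before time $M\sqrt N$.
\item[(b)] In the sequence $\dots,Y_1,Y_0,X_0,X_1,\dots$, no term with index at most $3v$ is repeated more than $u$ positions away.
\item[(c)] The walk $X$ has a cut time in $[u,v]$, and each of $X,Y$ has one in $[2v,3v]$.
\end{itemize}
Event (a) follows from (B) and $v|A|/N\to0$. For (b), two terms more than $u$ positions apart coincide with probability at most $2/N$, and there are $O(vM\sqrt N)=o(N)$ pairs to consider. On (b), a time $c\in[u,3v]$ is a cut time as soon as $X[c-u,c]\cap X[c+1,c+u]=\emptyset$. By reversibility and (C), this local event has probability bounded away from $0$. By transitivity, the local events at times spaced $2u+1$ apart are independent. Since $v/u\to\infty$, (c) follows.

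If we condition the first step of the second walk in (C) not to be lazy, we see that $\P(X[0,u]\cap Y[0,u]=\emptyset)$ is bounded away from $0$. With (b), this gives $\liminf\gamma_n>0$.

Suppose now that (a)--(c) hold. Loop erasure acts separately on the two sides of a cut time. Hence the branches built from $X$ and from $X'$ coincide, except for initial segments contained in $X[0,3v]$. By (b), $X_i=Y_j$ with $i\wedge j\le3v$ forces $i+j<u$. Using the cut time of $X$ in $[u,v]$, we deduce that $Y[0,3v]$ meets the branch of $X$ if and only if $I=0$. In that case $d_T(X_0,Y_0)\le u+v$.

If $I=1$, then $Y$ and $Y'$ are stopped at the same moment. Indeed, neither is stopped before time $3v$ of $Y$, and neither visits $X[0,3v]$ afterwards. The cut time of $Y$ shows that their branches also coincide, except for initial segments of length at most $3v+1$.

So, up to errors $O(v)=o(L)$, the distances involving $(X_0,Y_0)$ are those involving $(X'_0,Y'_0)$ when $I=1$, and $(X'_0,X'_0)$ when $I=0$.
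\end{proof}

Our limits will not depend on $\gamma_n$, so we may pass to subsequences freely. Assume that $\gamma_n\to\gamma>0$, and put $\nu=\gamma\mu\otimes\mu+(1-\gamma)\mu^\Delta$.

Take i.i.d.\ uniform vertices $\xi_1,\dots,\xi_p$, with $p\geq2$. Let $f(x,y)$ be a bounded Lipschitz function of the rescaled distances from $x$ and $y$ to the $\xi_i$. Expanding the square and applying Lemma \ref{L1} to one pair at a time, we get
$$\E\Big(\int f\,d\nu_n-\int f\,d\bar\nu_n\Big)^2\to0 .$$
By Skorokhod's representation and extraction, we may assume that almost surely the trees $T=T^n$ converge to $\cT$, and that the same expectation conditioned on $T^n$ tends to $0$ for a countable dense family of such functions. Fix a realization and embed the trees in a common metric space in which $\mu_n\to\mu$. Every limit point of $\nu_n$ has marginals $\mu$. It gives the same integrals as $\nu$ to our functions, for $\mu$-almost every sequence $(\xi_i)$. Such a sequence is dense in $\cT$, so $\nu_n\to\nu$.

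We can therefore fix couplings $Q_n$ of $\nu_n$ and $\nu$ under which the distance between partner points tends to $0$ in probability. We take them invariant under reversal of the pairs, so both endpoints induce the same coupling $q_n$ of $\mu_n$ and $\mu$.

Let $H^n$ be spanning forests of $G_n$, and let $Z$ be a continuum forest carried by the measure space $(\cT,\mu)$, whose trees have masses adding up to one. Write $\diam H^n$ for the largest graph diameter of a tree of $H^n$. We write $H^n\to Z$ if $\diam H^n=O(L)$ and
$$\Delta_n=\iint\big|\rho(d_{H^n}(x,y)/L)-\rho(d_Z(x',y'))\big|\,q_n(dx,dx')\,q_n(dy,dy')\longrightarrow0 .$$
Thus $T^n\to\cT$. This mode of convergence implies GP convergence. It also implies, by Fubini's theorem, that each tree $A$ of $Z$ has a partner tree $A^n$ in $H^n$ such that the events $x\in A^n$ and $x'\in A$ agree up to $q_n$-probability $o(1)$. Consequently, for distinct trees $A$ and $B$,
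\begin{equation}\label{cuts}
\mu_n(A^n)\to\mu(A),\qquad \nu_n(A^n\times B^n)\to\gamma\,\mu(A)\mu(B).
\end{equation}

Finally, let $F^n$ be obtained by removing $k$ uniform edges from $T^n$, where $k/m\to r\in(0,\infty)$. We argue as in \cite{AP}. Each edge is removed with probability asymptotic to $r/L$. So on the subtree spanned by $p$ samples from $q_n$, the removed edges can be coupled to converge to Poisson points with intensity $r\lambda$. The path between two further samples lies in this subtree, apart from a rescaled length which vanishes in probability as $n\to\infty$ and then $p\to\infty$. Letting $p$ grow slowly and extracting once more, we may assume that almost surely
\begin{equation}\label{initial}
F^n\to Z,\quad\text{where $Z$ is the Aldous--Pitman forest with parameter $r$.}
\end{equation}

\subsection{The additive kernel}

For an edge $e$ that joins two trees of a forest $F$, put
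$$\bar\cR_F(e)=\frac1{\gamma DN}\Big(\frac1a+\frac1b\Big).$$
Summing over such edges and over the trees $A$ of $F$ respectively, define
$$\Err(F)=\sum_e|\cR_F(e)-\bar\cR_F(e)|\,(a\wedge b),\qquad \sigma_\eps(F)=\sum_A\mu_n(A)\wedge\eps .$$
We shall use two elementary bounds:
\begin{equation}\label{elem}
\sum_e\cR_F(e)\,(a\wedge b\wedge\eps)\le\sigma_\eps(F),\qquad \bar\cR_F(e)\,(a\wedge b)\le\frac2{\gamma DN}.
\end{equation}
For the first, note that the edges which complete $F$ into a spanning tree form a tree on the set of components. Root this tree, and charge each edge to its endpoint farther from the root. The second bound will be combined with the fact that a set of mass $z$ touches at most $DNz$ edges.

\begin{lemma}\label{L2}
If $F\sim\pi_k$ and $k/m\to r\in(0,\infty)$, then $\E\Err(F)\to0$ and $\lim_{\eps\to0}\limsup_n\E\sigma_\eps(F)=0$.
\end{lemma}

\begin{proof}
Both quantities are bounded, by \eqref{elem}, so we may argue for a realization of \eqref{initial}. The ranked masses converge in $\ell^1$, which gives the second assertion. By \eqref{elem}, the edges with $a\wedge b<\eps$ contribute at most $(1+2/\gamma)\sigma_\eps(F)$ to $\Err(F)$. Also $\sum_e\bar\cR_F(e)(a\wedge b)\le1/\gamma$. It remains to prove that $\cR_F(e)/\bar\cR_F(e)\to1$ for the edges between the partners of two fixed trees $A,B$ of $Z$, with masses $a,b$.

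Keep only the partners of the $\ell$ largest trees of $Z$, with $A$ and $B$ among them. Let $z_1,\dots,z_\ell$ be the limiting masses and $1-\sigma$ their sum. By \eqref{cuts}, the contracted network has conductances $DN(\gamma z_iz_j+o(1))$. For the conductances $z_iz_j$, the potential equal to $1/a$ at $A$, to $-1/b$ at $B$ and to $0$ elsewhere is harmonic off $\{A,B\}$, and it drives a current $1-\sigma$. So the effective conductance between $A^n$ and $B^n$ is
$$DN\Big(\gamma(1-\sigma)\frac{ab}{a+b}+o(1)\Big).$$
Restoring the other trees cannot decrease it. By Dirichlet's principle, the increase is at most the number of edges touching those trees, which is at most $DN(\sigma+o(1))$. Let $\ell\to\infty$.
\end{proof}

\subsection{Truncated chains}

From now on the forest chain starts from $\pi_k$, where $k/m\to r\in(0,\infty)$. Fix $S>0$ and put $J=\lfloor Sm\rfloor$. We stop the chain if $|K_j-k|$ exceeds $m^{2/3}$. The probability that this happens before time $J$ tends to $0$.

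The \emph{truncated forest chain} $(H_j)$ starts from $F_0$ and uses the same coins and the same $K_j$. On heads it deletes an edge $f$ with probability $\chi/(N-1-K_j)$. On tails it adds an edge $e$ with probability $\chi\bar\cR_{H_j}(e)/K_j$. With the remaining probability it does nothing. For large $n$ these probabilities add up to at most one. Indeed, the additions have total probability at most $1/(\eps\gamma K_j)$. As for deletions, take a smallest side among the edges with $\chi>0$. It contains at least $\eps N-1$ edges, and they all have $\chi=0$.

The \emph{truncated tree chain}, also denoted by $(H_j)$, starts from $T_0$. It picks a uniform edge, and performs the exchange with probability $\chi$. Its transition matrix is symmetric, so each $H_j$ is a uniform spanning tree.

\begin{lemma}\label{L3}
Fix $\eps>0$ and a realization of \eqref{initial}, respectively of $T^n\to\cT$. Then $(H_{\lfloor sm\rfloor})_{s\ge0}$ converges in law to $\cZ_r^\eps$ started from $Z$, respectively to $\cB^\eps$ started from $\cT$. Moreover $\max_{j\le J}\diam(H_j)/L$ is tight.
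\end{lemma}

\begin{proof}
Suppose that $H^n\to Z$. We show that $m$ times the probability of each kind of move converges to the continuum rate, and that the moves can be coupled so that $\Delta_n\to0$ in probability afterwards.

The path between two independent uniform vertices $x,y$ contains a given edge $f$ of $H^n$ with probability $2ab$. So if $f_*$ is a uniform edge of this path, then for every function $g$,
\begin{equation}\label{sample}
\frac1L\sum_{f\in H^n}\chi\,g(f)=\E\Big[\frac{d_{H^n}(x,y)}{L}\,\frac{\chi}{2ab}\,g(f_*);\ 0<d_{H^n}(x,y)<\infty\Big].
\end{equation}
The same formula holds for $\int\chi g\,d\lambda$ in $Z$. Draw $(x,x')$ and $(y,y')$ independently from $q_n$, and cut the two paths at the same uniform fraction of their length. The cut separates two further points of the same tree exactly when it falls between their projections on the path. The positions of these projections are linear functions of the mutual distances, and ties have probability zero in the limit. Hence $\Delta_n\to0$ in probability after the cut, and $a,b$ converge by \eqref{cuts}. The weight in \eqref{sample} is bounded and converges in probability. Since $m/N=1/L$, this settles the cuts, with rate $\frac12\chi\lambda$ for forests and $\chi\lambda$ for trees.

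Only boundedly many pairs of trees can merge. By \eqref{cuts}, for the partners of $A$ and $B$, $m$ times the probability of a merger is
$$\frac m{2K_j}\,\frac\chi\gamma\Big(\frac1a+\frac1b\Big)\nu_n(A^n\times B^n)\longrightarrow\frac{\chi\,(a+b)}{2r}.$$
In both chains the new edge $(x,y)$ has law $\nu_n(\cdot\mid A^n\times B^n)$. Up to an error $o(1)$, $Q_n$ couples it with a pair of law $\nu(\cdot\mid A\times B)=\mu(\cdot\mid A)\otimes\mu(\cdot\mid B)$. This only involves conditioning $Q_n$ on an event whose probability is bounded below. The new distances have the form $d(\cdot,x)+1+d(y,\cdot)$, so again $\Delta_n\to0$ in probability.

After $i$ moves, each tree is assembled from at most $i+1$ pieces of the initial tree. So diameters grow at most linearly in $i$. By \eqref{sample}, so does the total rate of the continuum process, which therefore does not explode. Induction on the number of moves now gives convergence for the GP metric, and the tightness of the diameters.

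For trees we need the GHP metric. By \cite[Theorem 6.1]{ALW}, it suffices that after $i$ moves the minimal mass of a ball of radius $2\delta L$ stays bounded away from $0$, for each $\delta>0$. The trees $T^n$ have this property at every radius, because $\mu$ has full support. The moves have touched at most $4i$ vertices. A ball of radius $\delta L$ is either the whole tree or contains a path with $\lfloor\delta L\rfloor$ edges. Some vertex of that path is farther than $\delta'L$ from all the touched vertices, where $\delta'=\delta/(20(i+1))$. Its ball of radius $\delta'L$ is the same as in $T^n$.
\end{proof}

\subsection{Small moves are negligible}

This is the key step.

\begin{lemma}\label{L4}
The true and truncated chains can be coupled so that
$$\max_{j\le J}d_{\rm GP}(F_j,H_j),\qquad\text{respectively}\qquad\max_{j\le J}d_{\rm GHP}(T_j,H_j),$$
tends to $0$ in probability as $n\to\infty$ and then $\eps\to0$.
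\end{lemma}

\begin{proof}
We maintain decreasing sets of vertices $W_j$, with $W_0=V$, on which the two chains agree. An edge is \emph{inside} $W$ if both its endpoints are in $W$. Agreement on $W$ means two things: the two forests have the same edges inside $W$, and in each of them any two vertices of $W$ in the same tree are joined by a path inside $W$. The two metrics then coincide on $W$, so the GP distance is at most $\eta_j=1-\mu_n(W_j)$.

If both chains add or delete the same edge inside $W$, agreement is preserved. Suppose that only one of them adds or deletes an edge $e$. Intersect the two sides of $e$ with $W$, and remove the lighter intersection from $W$. This restores agreement. Call the removed mass the \emph{cost} $c(e)$. It is at most $a\wedge b$. For an edge inside $W$ it is the same in both forests. For the deletion of an edge which is not inside $W$ it is zero. When the chains make different moves, we treat one after the other, and the costs at most add up.

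We shall prove bounds of the form
$$\E[\eta_{j+1}-\eta_j\mid\mathcal G_j]\le\kappa_j\eta_j+\delta_j,$$
where $(\mathcal G_j)$ is the filtration of the coupling and $\kappa_j,\delta_j\ge0$ are adapted. Then $\eta_j\exp(-\sum_{i<j}\kappa_i)-\sum_{i<j}\delta_i$ is a supermartingale. Stopping it just before the sum of the $\delta_i$ exceeds $\delta$ gives
\begin{equation}\label{gronwall}
\P(\eta_J>z)\le\P\Big(\sum_{j<J}\kappa_j>M\Big)+\P\Big(\sum_{j<J}\delta_j>\delta\Big)+\frac{\delta e^M}{z}.
\end{equation}
So $\eta_J\to0$ in our double limit, provided that $\sum\kappa_j$ remains tight and $\sum\delta_j\to0$.

\medskip\noindent\emph{Forests.} Given the coin, couple the choices of an edge maximally. Drop the index $j$, and let $p_F,p_H$ be the probabilities of the moves. The expected cost is at most
$$\sum_{e\text{ inside }W}|p_F(e)-p_H(e)|\,c(e)+\sum_{e\text{ not inside }W}\big(p_F(e)c_F(e)+p_H(e)c_H(e)\big).$$

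On heads, only the edges inside $W$ with $\chi<1$ in $H$ contribute. Their cost is less than $2\eps$, so the expected cost is at most
$$\delta'=\frac1{N-1-K}\sum_{f\in F}a\wedge b\wedge2\eps .$$
By \eqref{balance} and \eqref{elem}, the mean of $\delta'$ under $\pi_K$ is at most the mean of $\sigma_{2\eps}/(K+1)$ under $\pi_{K+1}$.

On tails, we bound $K$ times the expected cost by four terms.
\begin{itemize}
\item Replacing $\cR_F$ by $\bar\cR_F$ contributes at most $\Err(F)$.
\item At most $DN\eta$ edges are not inside $W$. By \eqref{elem}, they contribute at most $4\eta/\gamma$ for the two forests together.
\item An edge inside $W$ with $\chi<1$ in $H$ touches a component of $W$ of mass less than $2\eps$. These components have total mass at most $\sigma_{2\eps}(F)$. So replacing $\chi$ by $1$ contributes at most $2\sigma_{2\eps}(F)/\gamma$.
\item It remains to compare $\bar\cR_F$ and $\bar\cR_H$ inside $W$. Consider a component of $W$ of mass $z$, contained in trees of masses $a_F$ in $F$ and $a_H$ in $H$. At most $DNz$ edges leave it, each with cost at most $z$. Since $z^2\le a_Fa_H$, the contribution is at most
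$$\frac1\gamma\sum z^2\Big|\frac1{a_F}-\frac1{a_H}\Big|\le\frac1\gamma\sum|a_F-a_H|\le\frac1\gamma\sum\big((a_F-z)+(a_H-z)\big)\le\frac{2\eta}\gamma,$$
where the sums are over the components of $W$.
\end{itemize}
We may therefore take, until the chain is stopped,
$$\kappa_j=\frac6{\gamma K_j},\qquad\delta_j=\delta'_j+\frac{\Err(F_j)+2\sigma_{2\eps}(F_j)/\gamma}{K_j}.$$
Here $K_j\sim rm$, so $\sum\kappa_j$ is bounded. Given $K_j$, the unstopped chain $F_j$ has law $\pi_{K_j}$. Lemma \ref{L2} applies to every sequence asymptotic to $rm$, so it yields $\E\sum\delta_j\to0$. This proves the lemma for forests.

\medskip\noindent\emph{Trees.} Now $W$ is connected. The two trees have $N-1$ edges and the same ones inside $W$. So we can pick uniform edges which coincide whenever one of them is inside $W$. If they are not inside $W$, then $W$ lies on one side of each, and it can be kept.

Suppose that the chosen edge $f$ is inside $W$. Let $C_f$ and $C^H_f$ be the sets of edges of $G$ joining the two sides of $f$, in $T_j$ and in $H_j$. They have the same edges inside $W$, forming a set $C_f^W$. When $H$ performs the exchange, we couple the two new edges to be the same element of $C_f^W$, with probability $|C_f^W|/\max(|C_f|,|C_f^H|)$. Then $W$ is kept. The failure probability is at most
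$$\frac{|C_f\setminus C_f^W|+|C^H_f\setminus C_f^W|}{|C_f^H|}.$$
On failure, or when $H$ does not move, we remove one side from $W$. The cost is $c(f)\le a\wedge b\le2ab$, with the masses computed in $H_j$.

Call $f$ \emph{thin} if $a\wedge b>\eps$ and $|C_f^H|<\gamma DNab/2$. Put
$$\varphi_1(H)=\frac{\diam H}L,\qquad\varphi_2(H)=\frac1L\sum_{f\in H}(a\wedge b)\one\{a\wedge b<2\eps\},\qquad\varphi_3(H)=\frac{\#\{\text{thin edges}\}}L .$$
Then $N-1$ times the expected cost is at most
$$L\varphi_2(H_j)+L\varphi_3(H_j)+\frac4{\gamma DN}\sum_{f\text{ inside }W}\big(|C_f\setminus C_f^W|+|C^H_f\setminus C_f^W|\big).$$
An edge $e$ belongs to $C_f$ exactly when $f$ lies on the path of $T_j$ between the endpoints of $e$. The part of that path inside $W$ is a path of $H_j$. So each edge $e$ not inside $W$ is counted at most $2\diam H_j$ times in the last sum, and there are at most $DN\eta_j$ such edges. We may thus take
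$$\kappa_j=\frac{8L}{\gamma(N-1)}\,\varphi_1(H_j),\qquad\delta_j=\frac L{N-1}\,(\varphi_2+\varphi_3)(H_j).$$

Each $\varphi_i$ is at most a constant, depending on $\eps$, times $\varphi_1$. This follows from the sampling formula behind \eqref{sample}. By Lemma \ref{L3}, $\max_{j\le J}\varphi_i(H_j)$ is therefore tight for fixed $\eps$. Each $H_j$ is distributed as $T$, so Markov's inequality gives
$$\limsup_n\P\Big(\frac1m\sum_{j<J}\varphi_i(H_j)>z\Big)\le\frac Sz\,\sup_M\limsup_n\E[\varphi_i(T)\wedge M].$$
For $i=1$ the supremum is $\E\diam\cT$, which is finite and does not depend on $\eps$. For $i=3$ it is zero, by \eqref{cuts} applied to the sampled cut in the proof of Lemma \ref{L3}. For $i=2$, put $p=\lfloor1/(4\eps)\rfloor$. A side of mass $a<2\eps$ satisfies $a\le2a(1-a)^p$. Hence, for independent uniform vertices $x,\xi_1,\dots,\xi_p$,
$$\varphi_2(T)\le2\,\E\Big[\min_{i\le p}d_T(x,\xi_i)/L\ \Big|\ T\Big].$$
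The right side is a GHP-continuous function of $T$. Its mean for the CRT tends to $0$ as $p\to\infty$. So \eqref{gronwall} shows that $\eta_J\to0$.

It remains to control the Hausdorff distance. Fix $\delta>0$. Let $\mathcal E_j$ be the event that $T_j$ contains a path with $\lceil\delta L\rceil$ edges which avoids $W_j$. Take such a path at the first time when there is one. It is left untouched until time $J$ with conditional probability at least
$$\Big(1-\frac{\lceil\delta L\rceil}{N-1}\Big)^J\longrightarrow e^{-\delta S}.$$
As the sets $W_j$ decrease, $\P(\bigcup_{j\le J}\mathcal E_j)\le(e^{\delta S}+o(1))\,\P(\mathcal E_J)$. On $\mathcal E_J$, since $W_J$ is connected, the ball of radius $\delta L/3$ around one end of the path avoids $W_J$. Its mass is thus at most $\eta_J$. But $T_J$ is a uniform spanning tree, so by (A) the minimal mass of such a ball is bounded away from $0$ in probability. Hence $\P(\mathcal E_J)\to0$ in our double limit.

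The same argument applies to $H$. Outside these events, gluing $T_j$ and $H_j$ along $W_j$ shows that their GHP distance is at most $\delta+\eta_J+o(1)$ for all $j\le J$.
\end{proof}

\subsection{Proof of the theorems}

Let $\mathbf X^n$ be the process $(F_{\lfloor sm\rfloor})_{s\ge0}$, started from $\pi_k$ with $k/m\to r$. By Lemmas \ref{L3} and \ref{L4}, the Prohorov distance between the laws of $\mathbf X^n$ and $\cZ_r^\eps$ tends to $0$ as $n\to\infty$ and then $\eps\to0$. The laws of the $\cZ_r^\eps$ therefore form a Cauchy family. They converge to the law of a process $\cZ_r$, and $\mathbf X^n\Rightarrow\cZ_r$. The definition of $\cZ^\eps_r$ involves neither the graphs nor $\gamma$, which justifies our extractions.

At time $\lfloor s_0m\rfloor$, the chain has law $\pi_K$ with $K/m\to r$ in probability. Restarting it there shows that $\cZ_r$ is stationary. By \eqref{balance}, the chain is reversible for the measure $\sum_k\pi_k$. If the initial value of $K$ is uniform on the integers within $m^{3/5}$ of $rm$, the first $J$ steps and their time reversal thus have laws at total variation distance $o(1)$. So $\cZ_r$ is reversible.

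For the Markov property, let $g$ be bounded and Lipschitz, and let $P^\eps_s$ be the semigroup of $\cZ_r^\eps$. Start a truncated chain from $\mathbf X^n_{s_0}$. Let $h_n$ be the conditional expectation of $g$ after $\lfloor sm\rfloor$ steps of this chain, given the past up to time $s_0$. By Lemma \ref{L3},
$$(\mathbf X^n_{s_0},h_n)\Longrightarrow\big(\cZ_{r,s_0},P^\eps_sg(\cZ_{r,s_0})\big).$$
The second coordinate of the limit is a function of the first, so this convergence holds jointly with that of the past. Let $\Phi$ be a continuous function of finitely many values before time $s_0$, with $|\Phi|\le1$. Lemma \ref{L4} now gives
$$\big|\E\big[\Phi\cdot\big(g(\cZ_{r,s_0+s})-P_s^\eps g(\cZ_{r,s_0})\big)\big]\big|\le o_\eps(1),$$
uniformly in $\Phi$. The conditional expectation of $g(\cZ_{r,s_0+s})$ given the past is thus the $L^1$ limit of $P^\eps_sg(\cZ_{r,s_0})$, and so it is a function of $\cZ_{r,s_0}$.

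Return to the forest chain started from $T$, and put $j_0=\lfloor tm^2-Sm\rfloor$. The central limit theorem and reflection give $K_{j_0}/m\Rightarrow R_t$. Given $K_{j_0}=k$, the chain after time $j_0$ starts from $\pi_k$. We have proved its convergence to $\cZ_r$ along every sequence with $k/m\to r>0$. This implies that the law of $\cZ_r$ is continuous in $r$, and that the mixtures converge. As $S$ is arbitrary, Theorem \ref{T1} follows.

Theorem \ref{T2} follows in the same way from the tree versions of Lemmas \ref{L3} and \ref{L4}. In that case the discrete chain is exactly stationary and reversible, and the limit takes its values in the GHP-closed set of compact measured real trees. \qed

\section{A comment and some open questions}

Both time scales in Theorem \ref{T1} are effective. The law of the limit depends on the age. Indeed, the expected sum of the squared masses is $\E\exp(-R_t\ell)$, where $\ell$ is an independent distance between two random leaves, and this decreases strictly with $t$.

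The limits in both theorems also move with $s$. To see this, let $\Phi$ be the mean distance between two random points, measured with $\rho$ in the case of forests. Fix $\eps=1/8$. Each deletion, respectively exchange, of the truncated chain is performed by the true chain with at least the same probability. In the continuum such a move changes $\Phi$ with positive probability. For an exchange this is because the mean distance to a point is not a constant function on a piece. By the proof of Lemma \ref{L3}, there is $c>0$ with the following property. At each of the first $m$ steps, with probability at least $c$, the conditional probability that $\Phi$ jumps by more than $c$ is at least $c/m$. The compensator of the number of these jumps then exceeds a positive constant with probability bounded away from $0$. Hence such a jump occurs with probability bounded away from $0$, and it survives in the Skorokhod limit. In particular, the large-scale geometry of the bases-exchange walk changes in order $\sqrt N$ steps, when only a vanishing fraction of the edges has been touched.

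We have not treated the four-dimensional torus, where distances in $T$ also converge to those of the CRT \cite{Sc}. One expects $\gamma_n\to0$ there, whereas the bounds in Lemma \ref{L4} contain the factor $1/\gamma$. It would be interesting to know whether the same two limits appear.

We have also worked with unrooted forests throughout. If the roots are kept, as in the literal formulation in \cite{Be}, then on a graph of bounded degree each root has only a few neighbors on which to be grafted. We do not know whether a universal limit exists in that case. Finally, one may ask whether Theorem \ref{T2} extends to deterministic initial trees, for which Lemma \ref{L1} is not available.

\end{document}
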